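# Anticipating Girsanov transformations for fractional Brownian motions by means of shears

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the anticipating Girsanov theorem of Buckdahn and of Jien and Ma, for every Hurst parameter $H\in(0,1)$. The coefficient is approximated by step processes whose value on each interval ignores the noise in that interval. The resulting transformations are compositions of shears and preserve Lebesgue measure, so neither Kusuoka's theorem nor any determinant is needed. We then prove existence and uniqueness for the associated Skorokhod equation. The square integrability of the solution, also asserted by Jien and Ma, is shown to be false in general.

## 1. Introduction

This paper is concerned with the equation

$$X_t=X_0+\int_0^t\sigma_sX_s\,dB^H_s+\int_0^t b(s,X_s)\,ds,\qquad t\in[0,1],\tag{1.1}$$

where $B^H$ is a fractional Brownian motion (fBM), the stochastic integral is a Skorokhod integral, and $X_0$, $\sigma$ and $b$ may anticipate. Such an equation is solved through the transformations of path space defined by

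$$T_t\omega=\omega+\int_0^tK^H(\cdot,s)\,\sigma_s(T_s\omega)\,ds,\tag{1.2}$$

where $K^H$ is the Volterra kernel of $B^H$. The central result, the anticipating Girsanov theorem, says that $T_t$ is invertible and absolutely continuous, and gives its density.

For $H=1/2$ this method is due to Buckdahn [2–4]. For linear drift and bounded $X_0$ he obtained an integrable solution of (1.1), which is unique when the coefficients and $D\sigma$ are bounded; see the summary in [13, Section 2]. Related results on anticipating transformations are in Üstünel and Zakai [16, 17], Enchev [7], and Enchev and Stroock [9]. A recent algebraic approach to the change of variables formula, in which a determinant is retained, is [1].

Jien and Ma [11] treated arbitrary $H$ and nonlinear drift. They approximate $\sigma$ by smooth processes, verify the hypotheses of Kusuoka's theorem [12] for the approximate transformations, evaluate a Carleman–Fredholm determinant by Liouville's formula, and pass to the limit.

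Our observation is that a better approximation removes the two middle steps. Take $\sigma$ constant in time on each interval of a partition, with a value that depends only on the increments of the noise over the *other* intervals. Crossing an interval then translates one Gaussian coordinate by a function of the remaining ones. This map is a shear, and it preserves Lebesgue measure by Fubini's theorem. The density is therefore just a ratio of two Gaussian densities. The double integral in the final formula appears when a Riemann sum is rewritten as a Skorokhod integral. A single inequality, (4.4) below, then controls the passage to the limit.

Two statements are called the main result in [11]. The first, [11, Theorem 5.1], is the Girsanov theorem, and we prove it in full. The second, [11, Theorem 6.2], says that an explicit process $X$ solves (1.1), is square integrable, and is the only square-integrable solution. **The square integrability is false in general**, even for $X_0=1$ and $b=0$. We prove that $X$ always solves (1.1) in the $L^1$ sense, and that every square-integrable solution equals $X$. Our uniqueness proof uses one derivative of $\sigma$, as the hypothesis allows; the one in [11] implicitly uses two.

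Several ingredients are borrowed. Conditioning a step process on the noise outside the current interval is the device of Nualart and Pardoux [15] for approximating Skorokhod integrals. Shears are standard in volume-preserving integrators [10] and in density estimation [6]. Lipschitz versions of Wiener functionals go back to [8], and the exponential estimate (6.3) is of a kind found in [17]. The outline of the limit procedure, the formula for $X$, and the idea of testing a solution along the inverse flow are Buckdahn's. What is new, as far as we know, is the use of the Nualart–Pardoux approximation to turn (1.2) into a composition of shears.

Section 2 fixes notation and constructs the approximation. Section 3 solves (1.2) path by path, and Section 4 computes the density for shears. The Girsanov theorem is proved in Section 5 and applied to (1.1) in Section 6. Section 7 contains the counterexamples.

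## 2. Preliminaries

Let $I=[0,1]$, let $W=C_0(I;\mathbb R)$, and let $\mu$ be the law of $B^H$ on $W$. We write $|\cdot|_2$ for the norm of $L^2(I)$ and $\|\cdot\|_p$ for that of $L^p(\mu)$. Put $Kh=\int_0^1K^H(\cdot,s)h_s\,ds$.

We use the following facts about fBM [5]. The operator $K:L^2(I)\to W$ is bounded and injective. For $l\in W^*$, the variable $\langle l,\omega\rangle$ is centered Gaussian with variance $|K^*l|_2^2$. Hence $K^*l\mapsto\langle l,\omega\rangle$ extends to an isometry $h\mapsto\omega(h)$ of $L^2(I)$ into $L^2(\mu)$. The process $\beta_t=\omega(1_{[0,t]})$ is a Brownian motion, and it generates the Borel $\sigma$-field up to null sets.

We fix a version of $\beta$. For rational $t$, choose $l_{t,n}\in W^*$ with $|K^*l_{t,n}-1_{[0,t]}|_2\le2^{-n}$. Consider the paths for which $\lim_n\langle l_{t,n},\omega\rangle$ exists for all rational $t$ and is uniformly continuous in $t$. They form a Borel subspace $W_0\supset KL^2(I)$ of full measure. Defining $\beta$ on $W_0$ by these limits and by continuity, we have

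$$\beta_t(\omega+Kh)=\beta_t(\omega)+\int_0^th_s\,ds\qquad(\omega\in W_0,\ h\in L^2(I)).\tag{2.1}$$

We work on $W_0$. All transformations are the identity outside it.

Let $\mathcal S$ consist of the variables $G=g(\langle l_1,\omega\rangle,\dots,\langle l_n,\omega\rangle)$ with $g\in C_b^\infty$, and put $DG=\sum_i\partial_ig\,K^*l_i$. The closure of $D$ has domain $\mathbb D^{1,2}$ and adjoint $\delta$. As in [11], $\int_0^tw_s\,dB^H_s$ means $\delta(1_{[0,t]}w)$. Put $\mathbb L^{1,2}=L^2(I;\mathbb D^{1,2})$ and $\|F\|_{1,\infty}=\|F\|_\infty\vee\||DF|_2\|_\infty$. The space $\mathbb L^{1,\infty}$ consists of the $\sigma\in\mathbb L^{1,2}$ with

$$\|\sigma\|_{1,\infty}^2:=\int_0^1\|\sigma_s\|_{1,\infty}^2\,ds<\infty .$$

Thus $D$ and $\delta$ are the usual operators associated with $\beta$. We recall three of their basic properties [14, Chapter 1].

(a) For $w\in\mathbb L^{1,2}$ we have $\|\delta(w)\|_2\le\|w\|_{1,2}$.

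(b) Given a partition of $I$ into intervals $\Delta_k=(t_{k-1},t_k]$, $1\le k\le N$, let $x_k=\beta_{t_k}-\beta_{t_{k-1}}$. Call $F=g(x)$ *simple* if $g\in C_b^\infty(\mathbb R^N)$. Then $D_sF=\partial_kg(x)$ for $s\in\Delta_k$. If $w=\sum_kw_k1_{\Delta_k}$ with each $w_k$ simple, then

$$\delta(w)=\sum_kw_kx_k-\int_0^1D_sw_s\,ds.\tag{2.2}$$

(c) Let $P$ be an orthogonal projection in $L^2(I)$, and let $\mathcal G$ be generated by the variables $\omega(Ph)$. Then $DE[F|\mathcal G]=PE[DF|\mathcal G]$ for $F\in\mathbb D^{1,2}$. The variables $\mathcal E(h)=\exp(\omega(h)-|h|_2^2/2)$ are total in $\mathbb D^{1,2}$, depend continuously on $h$ in that space, and satisfy $E[\mathcal E(h)|\mathcal G]=\mathcal E(Ph)$.

**Definition 2.1.** A *shear process* is a process $\sum_kf_k(x)1_{\Delta_k}$, where $f_k\in C_b^\infty(\mathbb R^N)$ does not depend on $x_k$.

A shear process remains one when the partition is refined, and it satisfies $D_s\sigma_s=0$.

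For $\sigma\in\mathbb L^{1,\infty}$, let $a_s$ be the supremum of the averages of $\|\sigma_r\|_{1,\infty}$ over the dyadic intervals containing $s$. Then $\|\sigma_s\|_{1,\infty}\le a_s$ a.e., and $|a|_2\le2\|\sigma\|_{1,\infty}$ by Doob's inequality.

**Lemma 2.2.** *There are shear processes $\sigma^n$ such that*

$$|\sigma^n_s|\le a_s,\qquad|D\sigma_s^n|_2\le a_s,\qquad\sum_n\|\sigma^n-\sigma\|_{1,2}<\infty.\tag{2.3}$$

**Proof.** Take the dyadic partition of order $n$ and put

$$(\Pi_n\sigma)_s=E\Big[\frac1{|\Delta_k|}\int_{\Delta_k}\sigma_r\,dr\ \Big|\ x_j,\ j\ne k\Big],\qquad s\in\Delta_k .$$

By (c) and Jensen's inequality, $\Pi_n$ is a contraction of $\mathbb L^{1,2}$ and $\|(\Pi_n\sigma)_s\|_{1,\infty}\le a_s$.

Let $P_{n,k}$ be the projection onto the span of the $1_{\Delta_j}$, $j\ne k$. For each $h$ we have $\max_k|P_{n,k}h-h|_2\to0$. By (c), $\Pi_n$ therefore converges to the identity on the processes $1_J\mathcal E(h)$, where $J$ is a dyadic interval. These are total, so $\Pi_n\sigma\to\sigma$ in $\mathbb L^{1,2}$.

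On $\Delta_k$, the process $\Pi_n\sigma$ is a bounded Lipschitz function of $(x_j)_{j\ne k}$. Mollifying this function preserves both bounds and changes it arbitrarily little in $\mathbb D^{1,2}$. Passing to a subsequence gives (2.3). $\square$

We call any sequence of shear processes satisfying (2.3) an *approximating sequence*. From now on, $C$ denotes constants that depend only on $|a|_2$.

## 3. Lipschitz transformations on Wiener spaces

Fix an approximating sequence. It converges a.e., so $\limsup_n\sigma^n_s(\omega)$ is a Borel version of $\sigma$. We adopt this version, with the value $0$ at the null set of times where $a_s=\infty$. By (2.1) and (2.3), each $\sigma^n$ satisfies

$$|\sigma_s(\omega)|\le a_s,\qquad|\sigma_s(\omega+Kh)-\sigma_s(\omega)|\le a_s|h|_2\tag{3.1}$$

for all $\omega\in W_0$ and $h\in L^2(I)$. Hence so does $\sigma$.

To treat both directions of time together, put $\chi_{v,t}=1_{[0,t]}-1_{[0,v]}$ for $v,t\in I$, and let $\int_v^t$ be the oriented integral.

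**Lemma 3.1.** *If $f,g\in L^2(I)$ and $|f_s|\le|g_s|+a_s|\chi_{v,s}f|_2$ a.e., then $|f|_2\le C|g|_2$.*

**Proof.** The function $y(s)=|\chi_{v,s}f|_2^2$ satisfies $y(s)\le2|g|_2^2+2\,|\int_v^sa_r^2y(r)\,dr|$. Apply Gronwall's lemma on each side of $v$. $\square$

**Proposition 3.2.** *Assume (3.1). For every $v\in I$ and $\omega\in W_0$ there is a unique $u^v=u^v(\omega)\in L^2(I)$ such that*

$$u^v_s=\sigma_s(T_{v,s}\omega),\qquad\text{where}\quad T_{v,s}\omega=\omega+K(\chi_{v,s}u^v).\tag{3.2}$$

*The map $(s,\omega)\mapsto T_{v,s}\omega$ is Borel, and $T_{s,t}\circ T_{v,s}=T_{v,t}$. In particular, $T_{v,t}$ is a bijection with inverse $T_{t,v}$.*

**Proof.** Start Picard's iteration for (3.2) at $0$. By (3.1) and induction, the difference between the iterates of orders $j+1$ and $j$ has squared norm at most $|a|_2^{2j+2}/j!$. This gives a Borel solution, and Lemma 3.1 gives uniqueness.

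Since $\chi_{v,s}+\chi_{s,r}=\chi_{v,r}$, the function $u^v(\omega)$ also solves (3.2) with $(v,\omega)$ replaced by $(s,T_{v,s}\omega)$. Uniqueness then gives the composition rule. $\square$

## 4. The density of a composition of shears

Write $u=u^v$ and $\Gamma_s=(D\sigma_s)(T_{v,s})\in L^2(I)$. The density will be

$$\mathcal L_{v,t}=\exp\Big\{-\delta(\chi_{v,t}u)-\frac12|\chi_{v,t}u|_2^2-\int_v^t\!\!\int_v^s\Gamma_s(r)\,D_su_r\,dr\,ds\Big\}.\tag{4.1}$$

**Proposition 4.1.** *Let $\sigma$ be a shear process with $|\sigma_s|\le a_s$ and $|D\sigma_s|_2\le a_s$. Then*

$$D_qu_s=\Gamma_s(q)+\int_v^s\Gamma_s(r)D_qu_r\,dr,\qquad|Du_s|_2\le Ca_s.\tag{4.2}$$

*For all bounded Borel functions $G$, Borel sets $U\subset W$ and $R>0$,*

$$E[G(T_{v,t})\mathcal L_{v,t}]=E[G],\tag{4.3}$$

$$\mu(T_{v,t}\in U)\le C/R+e^R\mu(U).\tag{4.4}$$

**Proof.** While $s$ moves within $\Delta_k$, the only coordinate of $x(T_{v,s}\omega)$ that changes is $x_k$, and $f_k$ does not depend on it. So $u$ is constant on each $\Delta_k$. By induction, starting from the interval containing $v$, its values are simple. For simple $F$, the ordinary chain rule gives

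$$D_q[F(T_{v,s})]=(D_qF)(T_{v,s})+\int_v^s(D_rF)(T_{v,s})\,D_qu_r\,dr.\tag{4.5}$$

The choice $F=\sigma_s$ gives the identity in (4.2). Consequently $f_s=|Du_s|_2$ satisfies $f_s\le a_s+a_s|\chi_{v,s}f|_2$, and Lemma 3.1 gives the bound in (4.2).

To prove (4.3), add $v$ and $t$ to the partition, and write $w=\chi_{v,t}u=\sum_kw_k1_{\Delta_k}$. Decompose

$$\omega=\omega'+\sum_k\frac{x_k}{|\Delta_k|}K1_{\Delta_k}.$$

The Gaussian variables $\omega'$ and $x$ are uncorrelated, hence independent. The map $T_{v,t}$ fixes $\omega'$ and sends $x$ to $\Phi(x)=(x_k+|\Delta_k|w_k)_k$. Here $\Phi$ is the composition of the shears

$$x_k\mapsto x_k\pm|\Delta_k|f_k(x),$$

one for each interval between $v$ and $t$. Each of them preserves Lebesgue measure, by Fubini's theorem. If $\varphi$ is the density of $x$, it follows that (4.3) holds with $\mathcal L_{v,t}$ replaced by

$$\frac{\varphi(\Phi(x))}{\varphi(x)}=\exp\Big\{-\sum_kw_kx_k-\frac12|w|_2^2\Big\}.$$

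Now use (2.2), then (4.2) with $q=s$. Since $\Gamma_s(s)=0$, we obtain

$$\sum_kw_kx_k=\delta(w)+\int_v^tD_su_s\,ds=\delta(w)+\int_v^t\!\!\int_v^s\Gamma_s(r)D_su_r\,dr\,ds.$$

So this ratio is $\mathcal L_{v,t}$, which proves (4.3).

By (4.2) and the Cauchy–Schwarz inequality, the last two terms in the exponent of (4.1) are bounded by $C$. By (a), the first has $L^2$ norm at most $C$. Thus $E|\log\mathcal L_{v,t}|\le C$, and

$$\mu(T_{v,t}\in U)\le\mu(\mathcal L_{v,t}<e^{-R})+e^RE[1_U(T_{v,t})\mathcal L_{v,t}]\le C/R+e^R\mu(U).\qquad\square$$

## 5. The anticipating Girsanov theorem

A transformation $T$ is *absolutely continuous* if $\mu\circ T^{-1}\ll\mu$. Families of transformations are understood to be jointly measurable.

**Theorem 5.1.** *Let $H\in(0,1)$ and $\sigma\in\mathbb L^{1,\infty}$. Up to null sets, there is exactly one family $\{T_t,\ t\in I\}$ of absolutely continuous transformations satisfying (1.2), and it does not depend on the version of $\sigma$. The process $\sigma_t(T_t)$ belongs to $\mathbb L^{1,\infty}$. Each $T_t$ is invertible, and its inverse $A_t$ has the density*

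$$\begin{aligned}\mathcal L_t=\frac{d[\mu\circ A_t^{-1}]}{d\mu}=\exp\Big\{&-\delta(1_{[0,t]}\sigma(T))-\frac12\int_0^t\sigma_s(T_s)^2\,ds\\&-\int_0^t\!\!\int_0^s(D_r\sigma_s)(T_s)\,D_s[\sigma_r(T_r)]\,dr\,ds\Big\}.\end{aligned}\tag{5.1}$$

*More generally, $u^v\in\mathbb L^{1,\infty}$ and (4.3) holds for all $v,t\in I$.*

**Remark 5.2.** We shall have $T_t=T_{0,t}$ and $A_t=T_{t,0}$. The case $v>t$ of (4.1) is the formula for the backward transformations in [11, Remark 5.2].

Take any approximating sequence, fix $v$, and mark the objects associated with $\sigma^n$ by a superscript $n$.

**Lemma 5.3.** *For every $t$:*

(i) *$T^n_{v,t}\to T_{v,t}$ in probability, and $T_{v,t}$ satisfies (4.4).*

(ii) *If $F_n\to F$ in probability, with values in a separable Hilbert space, then $F_n(T^n_{v,t})\to F(T_{v,t})$ in probability.*

*Moreover:*

(iii) *$\Gamma^n\to\Gamma$ in $L^2(I^2\times W)$, $u^n\to u$ in $\mathbb L^{1,2}$, and $u\in\mathbb L^{1,\infty}$.*

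**Proof.** (i) By (3.1),

$$|u^n_s-u_s|\le|\sigma^n_s-\sigma_s|(T^n_{v,s})+a_s|\chi_{v,s}(u^n-u)|_2.$$

For a.e. $s$, the first term on the right tends to $0$ in probability, by (2.3) and (4.4). It is bounded by $2a_s$, so it tends to $0$ in $L^2(I\times W)$. Lemma 3.1 gives $u^n\to u$ in $L^2(I\times W)$, and hence $T^n_{v,t}\to T_{v,t}$ in probability. Inequality (4.4) passes to the limit for open $U$, and extends to Borel $U$ by outer regularity.

(ii) Omit the subscripts of $T$. Choose a continuous $F'$ close to $F$ in probability, and write

$$F_n(T^n)-F(T)=(F_n-F')(T^n)+\big(F'(T^n)-F'(T)\big)+(F'-F)(T).$$

For large $n$, the outer terms are small in probability by (4.4). The middle term tends to $0$ by (i).

(iii) By (ii), $\Gamma^n_s\to\Gamma_s$ in probability for a.e. $s$. Since $|\Gamma^n_s|_2\le a_s$, the first assertion follows by dominated convergence. Put $f_s=|Du^n_s-Du^m_s|_2$. Subtracting the identities (4.2) for $n$ and $m$ gives

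$$f_s\le C|\Gamma^n_s-\Gamma^m_s|_2+a_s|\chi_{v,s}f|_2.$$

By Lemma 3.1, $Du^n$ is Cauchy in $L^2(I^2\times W)$. As $D$ is closed, $u^n\to u$ in $\mathbb L^{1,2}$. The bounds $\|u^n_s\|_{1,\infty}\le Ca_s$ persist in the limit. $\square$

**Proof of Theorem 5.1.** By Proposition 3.2 and Lemma 5.3, the maps $T_t=T_{0,t}$ solve (1.2), are invertible and absolutely continuous, and satisfy $\sigma(T)=u^0\in\mathbb L^{1,\infty}$.

By Lemma 5.3(iii) and (a), each term in the exponent of $\mathcal L^n_{v,t}$ converges in $L^1$ to the corresponding term of $\mathcal L_{v,t}$. Applying (4.3), and then (4.4) to the inverse map, we get

$$E[1_U\mathcal L^n_{v,t}]=\mu(T^n_{t,v}\in U)\le C/R+e^R\mu(U).$$

So the $\mathcal L^n_{v,t}$ are uniformly integrable, and they converge to $\mathcal L_{v,t}$ in $L^1$. Therefore (4.3) passes to the limit for bounded continuous $G$, and hence holds for all bounded Borel $G$. Taking $v=0$ and replacing $G$ by $G(A_t)$ gives (5.1).

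Finally, if $\tilde T$ is any absolutely continuous family, then a change of version of $\sigma$ alters $\sigma_s(\tilde T_s\omega)$ only on a null set of $(s,\omega)$. Thus $T$ solves (1.2) for every version. If $\tilde T$ also solves (1.2), then $\sigma(\tilde T)$ solves (3.2) with $v=0$ for a.e. $\omega$. Proposition 3.2 gives $\tilde T_t=T_t$ a.s. $\square$

## 6. The Skorokhod equation

Let $\sigma\in\mathbb L^{1,\infty}$ and $X_0\in L^1(\mu)$. As in [11], $b:I\times\mathbb R\times W\to\mathbb R$ is measurable and satisfies, outside a null set of paths on which we set $b=0$:

**H1.** $|b(t,0)|\le M$ and $|b(t,x)-b(t,y)|\le\gamma_t|x-y|$, where $\gamma$ is deterministic and $\int_0^1\gamma_t\,dt\le M$.

A measurable process $Y$ is a *solution* of (1.1) if each $Y_t$ is integrable, $b(\cdot,Y)\in L^1(I\times W)$, the function $s\mapsto E|\sigma_sY_s|$ is in $L^2(I)$, and

$$E[Y_tG]=E[X_0G]+\int_0^tE\big[\sigma_sY_sD_sG+b(s,Y_s)G\big]\,ds,\qquad t\in I,\ G\in\mathcal S.\tag{6.1}$$

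When $1_{[0,t]}\sigma Y\in\operatorname{Dom}\delta$, this is (1.1) with the ordinary Skorokhod integral. Integrability of the drift is implicit in [11], where its expectation is taken.

The process $\mathcal L_t$ is continuous in probability. Fix a measurable version, and put $L_t=1/\mathcal L_t(A_t)$. This is the density of $\mu\circ T_t^{-1}$. For a.e. $\omega$, the ordinary differential equation

$$Z_t=X_0+\int_0^t\mathcal L_s\,b(s,Z_s/\mathcal L_s,T_s)\,ds\tag{6.2}$$

is $\gamma_s$-Lipschitz in $Z_s$. It has a unique solution, and

$$\sup_t|Z_t|\le\Theta:=e^M\Big(|X_0|+M\int_0^1\mathcal L_s\,ds\Big)\in L^1(\mu).$$

Put $X_t=L_tZ_t(A_t)$. This is the process defined in [11, (6.5)]. The following lemma is needed only for uniqueness.

**Lemma 6.1.** *There is $\varepsilon>0$, depending only on $|a|_2$, with the following property. Let $\sigma$ be as in Proposition 4.1, let $G$ be simple, and let $v<t$ satisfy $\int_v^ta_s^2\,ds\le\varepsilon$. Then $G_s=G(T_{s,v})$ satisfies $\partial_sG_s=-\sigma_sD_sG_s$ for a.e. $s\in[v,t]$, and*

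$$E\int_v^t|D_sG_s|^2\,ds\le C\||DG|_2\|_\infty^2.$$

**Proof.** Use a partition that contains $v$ and serves for both $G$ and $\sigma$. For $s\in\Delta_k$, the variable $G_s$ is obtained from $G_{t_{k-1}}$ by replacing $x_k$ with $x_k-(s-t_{k-1})f_k(x)$. This gives the differential equation.

Normalize so that $|DG|_2\le1$. For fixed $q$, identity (4.2) and Lemma 3.1 give

$$|D_qu^s|_2^2\le C\int_0^1|(D_q\sigma_r)(T_{s,r})|^2\,dr.$$

Insert this in (4.5), take $q=s$, and compose with $T_{v,s}$. We find that $\psi_s=(D_sG_s)(T_{v,s})$ satisfies

$$\psi_s^2\le2|D_sG|^2+C\int_0^1|(D_s\sigma_r)(T_{v,r})|^2\,dr.$$

Hence $\int_v^t\psi_s^2\,ds\le C$. Let $V_s=\delta(1_{[v,s]}u^v)$, which has a continuous version by (2.2). By (4.3),

$$E\int_v^t|D_sG_s|^2\,ds=E\int_v^t\psi_s^2\mathcal L_{v,s}\,ds\le C\,E\exp\Big(\sup_{v\le s\le t}|V_s|\Big).$$

To bound the last expectation, let $w$ be a step process as in (b), with $|w|_2\le\frac12$ and $|Dw|_{L^2(I^2)}\le\frac12$. In orthonormal coordinates $y$, it is a vector field whose Jacobian matrix $w'$ has Hilbert–Schmidt norm at most $\frac12$. So $y\mapsto y+w(y)$ is injective, and

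$$E\big[\det(\mathrm{Id}+w')\,e^{-y\cdot w-|w|^2/2}\big]\le1.$$

The logarithmic series gives $\log\det(\mathrm{Id}+w')\ge\operatorname{tr}w'-\frac14$, while $\delta(w)=y\cdot w-\operatorname{tr}w'$. Applying this to $w$ and $-w$, we obtain

$$Ee^{|\delta(w)|}\le4.\tag{6.3}$$

By scaling and (4.2), $\|V_s-V_r\|_p\le Cp(\int_r^sa^2)^{1/2}$ for all integers $p\ge1$. Now bisect $[v,t]$ repeatedly into intervals of equal $a^2\,ds$-measure. The supremum of $|V|$ is at most the sum, over the levels $j$, of the largest increment of level $j$. For $p\ge4$ this gives

$$\Big\|\sup_{v\le s\le t}|V_s|\Big\|_p\le\sum_{j\ge0}2^{j/p}\,Cp\sqrt{2^{-j}\varepsilon}\le Cp\sqrt\varepsilon.$$

The same bound follows for $p<4$. Summing the exponential series gives $E\exp(\sup|V_s|)\le2$ when $\varepsilon$ is small. $\square$

**Theorem 6.2.** *Under the above assumptions:*

(i) *$X$ is a solution of (1.1), and $\sup_tE|X_t|<\infty$.*

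(ii) *If $Y$ is a solution with $Y,\sigma Y\in L^2(I\times W)$, then $Y_t=X_t$ a.s. for every $t$.*

(iii) *If $\sup_tEX_t^2<\infty$, then $X\in L^2(I\times W)$ and $1_{[0,t]}\sigma X\in\operatorname{Dom}\delta$ for every $t$.*

The solutions considered in [11] are those with $Y\in L^2(I\times W)$ and $1_{[0,t]}\sigma Y\in\operatorname{Dom}\delta$ for all $t$. By (ii), that class either consists of $X$ alone or is empty.

**Proof.** *Existence.* By (4.3), $E[X_tF]=E[Z_tF(T_t)]$ for bounded $F$, and $E|X_t|\le E\Theta$. This gives the integrability required of a solution. For $G\in\mathcal S$, the function $s\mapsto G(T_s)$ is absolutely continuous, with derivative $(\sigma_sD_sG)(T_s)$. The product rule and (6.2) give

$$Z_tG(T_t)=X_0G+\int_0^t\Big[Z_s\,(\sigma_sD_sG)(T_s)+\mathcal L_s\,\big(b(s,X_s)G\big)(T_s)\Big]\,ds.$$

Taking expectations yields (6.1), proving (i).

Under the hypothesis of (iii), we have $X,\sigma X\in L^2(I\times W)$, and $X_t-X_0-\int_0^tb(s,X_s)\,ds\in L^2(\mu)$. So (iii) follows from (6.1) and the definition of $\delta$.

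*Uniqueness.* Put $\eta_s=b(s,Y_s)$. We first choose an approximating sequence such that

$$(\sigma^n-\sigma)Y\to0\quad\text{in }L^2(I\times W).\tag{6.4}$$

Apply Lemma 2.2 to $1_{\{a\le m\}}\sigma$. Its approximants are bounded by $a\wedge m$, so (6.4) holds for this truncated process, because $Y\in L^2$. Since $\sigma Y\in L^2$, letting $m\to\infty$ and taking a diagonal sequence gives (6.4) for $\sigma$.

By approximation, (6.1) holds for all simple $G$. Take such a $G$, take $v<t$ as in Lemma 6.1, and put $G_s=G(T^n_{s,v})$. Apply (6.1) between $v$ and $t$ to $G_t$. In the resulting integrals write $G_t=G_s+\int_s^t\partial_rG_r\,dr$. Then use Fubini's theorem, and (6.1) for the simple variables $\partial_rG_r$. This gives the product rule

$$E[Y_tG_t]-E[Y_vG]=\int_v^tE\big[\eta_sG_s+\sigma_sY_sD_sG_s+Y_s\partial_sG_s\big]\,ds.$$

By Lemma 6.1, the last two terms add up to $(\sigma_s-\sigma^n_s)Y_sD_sG_s$. Their integral tends to $0$, by the same lemma and (6.4). Lemma 5.3(ii) now gives

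$$E[Y_tG(T_{t,v})]-E[Y_vG]=\int_v^tE[\eta_sG(T_{s,v})]\,ds.$$

As functionals of $G$, both sides are finite signed measures, absolutely continuous with respect to $\mu$. The identity therefore extends to all bounded Borel $G$.

Replace $G$ by $G(A_v)$, note that $A_v\circ T_{s,v}=A_s$, and sum over a sufficiently fine partition of $[0,t]$. By (4.3), the result says that, for every $t$,

$$\mathcal L_tY_t(T_t)=X_0+\int_0^t\mathcal L_s\,\eta_s(T_s)\,ds\quad\text{a.s.}$$

The right-hand side is continuous in $t$, and by Fubini's theorem it solves (6.2). So it equals $Z_t$, and $Y_t=X_t$ a.s. $\square$

**Remark 6.3.** We have $EX_t^2\le E[\Theta^2/\mathcal L_t]$. By Hölder's inequality, (iii) applies when $X_0\in L^p$ for some $p>2$ and

$$\sup_tE\big[\mathcal L_t^p+\mathcal L_t^{-p/(p-2)}\big]<\infty.$$

This holds for deterministic $\sigma$. By (6.3) and Fatou's lemma, it also holds whenever $\|\sigma\|_{1,\infty}$ is small enough in terms of $p$.

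## 7. Failure of square integrability

Theorem 6.2 of [11] asserts that $X\in L^2(I\times W)$ whenever $X_0\in L^p$ for some $p\ge2$. Our first example disproves this for $p=2$, and the second for every $p$. In both, Theorem 6.2(ii) shows that no square-integrable solution exists.

**Example 7.1.** Let $\sigma=1$, $b=0$ and $X_0=\phi(\beta_1)$, where $\phi(y)^2=e^{y^2/2}/(1+y^2)$. Then $X_0\in L^2$. However, for every $t>0$,

$$EX_t^2=E[X_0^2e^{\beta_t+t/2}]=e^tE[\phi(\beta_1+t)^2]=\infty.$$

**Example 7.2.** Let $X_0=1$ and $b=0$, so that $X_t=L_t$. We construct $\sigma$ with $\sup_s\|\sigma_s\|_{1,\infty}<\infty$ and $EL_t^2=\infty$ for all $t\ge\frac12$.

*A finite-dimensional flow.* Fix an integer $m\ge12$, and put $n=m^2$ and $\lambda=26$. Let $e_i=\sqrt2\,r_{i+j}1_{[0,1/2]}$ for $1\le i\le n$, where the $r_i$ are the Rademacher functions and $j\ge1$ will be large. These functions are orthonormal. Write $e(s)=(e_i(s))_i$.

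For $y\in\mathbb R^n$, let $z_i(y)$ be $y_i$ minus the nearest point of $2^{-i}\mathbb Z$. Define the unions of boxes

$$Q=\{y:|z_i|\le(\tfrac12-\tfrac1m)2^{-i}\ \forall i\},\qquad Q'=\{y:|z_i|\le(\tfrac12-\tfrac2m)2^{-i}\ \forall i\}.$$

On $Q$ put $f_s(y)=-(\lambda/m)\,e(s)\cdot z(y)$.

Suppose that $y,y'\in Q$, and that $i_0$ is the first coordinate in which their nearest lattice points differ. Then $|y-y'|\ge2^{1-i_0}/m$, so

$$\sum_i|z_i(y)-z_i(y')|\le m|y-y'|+2^{1-i_0}\le2m|y-y'|.$$

The final bound also holds when there is no such coordinate. Thus $f_s$ is $3\lambda$-Lipschitz and bounded by $\lambda$. Extend it to $\mathbb R^n$ with the same bounds.

Within a box of $Q$, the equation $\dot y=e(s)f_s(y)$ reads $\dot z=-(\lambda/m)\,ee^{\mathsf T}z$. As $j\to\infty$, the matrices $ee^{\mathsf T}$ remain bounded and converge weakly to $2\,\mathrm{Id}$ on $[0,\frac12]$. The fundamental matrix therefore converges uniformly to $e^{-2\lambda s/m}\mathrm{Id}$. Fix $j$ so large that every trajectory starting in $Q'$ stays in its box of $Q$.

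On $Q'$, the time-$\frac12$ map $\Phi$ then has Jacobian $e^{-\lambda m}$, and it moves $y_i$ by at most $2^{-i}$. If $\nu$ is the standard Gaussian measure, it follows that

$$\nu(\Phi Q')\le e^{-\lambda m}\int e^{\sum_i2^{-i}|y_i|}\,d\nu\le4e^{-26m}.$$

In each coordinate, $Q'$ excludes a set of period at most $\frac12$ and density $4/m$. Such a set has Gaussian measure at most $6/m$. Hence

$$\nu(Q')\ge(1-6/m)^{m^2}\ge e^{-12m}.$$

*Combining the flows.* Put $\sigma^{(m)}_s=f_s(y)$ with $y=(\omega(e_i))_i$, and let $\xi=\beta_1-\beta_{1/2}$. Choose a smooth $\theta$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Define

$$\sigma_s=\sum_{k\ge4}\theta(\xi-k)\,\sigma_s^{(k^2)}.$$

Then $\sup_s\|\sigma_s\|_{1,\infty}<\infty$, and $\sigma_s=0$ for $s>\frac12$. In particular, the flow fixes $\xi$.

Let $p_k=\mu(|\xi-k|\le\frac14)$. With $m=k^2$, put $U=\{|\xi-k|\le\frac14,\ y\in\Phi Q'\}$. Since $\xi$ and $y$ are independent,

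$$p_ke^{-12m}\le\mu(T_{1/2}\in U)=E[L_{1/2}1_U]\le\|L_{1/2}\|_2\,\big(4p_ke^{-26m}\big)^{1/2}.$$

Thus $\|L_{1/2}\|_2\ge\frac12\sqrt{p_k}\,e^{k^2}$. This tends to infinity with $k$, because $p_k\ge(2\sqrt\pi)^{-1}e^{-(k+1/4)^2}$. Since $L_t=L_{1/2}$ for $t\ge\frac12$, the claim follows.
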